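\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wgfp}{\operatorname{WGFP}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ph}{\varphi}

\begin{document}

\title{\bf A Strongly Polynomial-Time Algorithm for\\ Weighted General Factors with Gaps of Length at Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A general factor of a graph is a subgraph in which the degree of each vertex lies in a prescribed set. If no set skips two consecutive integers, an optimal general factor of an edge-weighted graph can be found in weakly polynomial time. Shao and \v{Z}ivn\'y gave a strongly polynomial $O(n^6)$ algorithm for four types of such sets. We give an algorithm for all of them that runs in time $O(nm^2\log m)$ on a graph with $n$ vertices, $m$ edges and real weights. It also allows each vertex to pay a cost depending on its degree, provided that this cost leaves its convex envelope only at isolated points. This leads to a complexity dichotomy for arbitrary sets of degree costs. The underlying reduction is valid for all jump systems, with no base orderability assumption.
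\end{abstract}

\section{Introduction}

Edmonds' blossom algorithm finds an optimal matching of an edge-weighted graph in polynomial time~\cite{Edm65}. Together with Tutte's gadget~\cite{Tut54}, it also finds an optimal subgraph with prescribed degrees, that is, an optimal $f$-factor. Lower bounds, upper bounds and parity conditions on the degrees can be treated in the same way; see~\cite{Sch03}.

Lov\'asz~\cite{Lov72} proposed a common generalization of these problems. Write $[k]=\{0,1,\ldots,k\}$. A \emph{degree constraint} of arity $k$ is a nonempty set $D\subseteq[k]$. It has \emph{gaps of length at most $1$} if successive elements of $D$ differ by at most $2$. The simplest examples are the \emph{intervals} $\{l,l+1,\ldots,r\}$ and the \emph{parity intervals} $\{l,l+2,\ldots,r\}$. Suppose that every vertex $v$ of a graph $G=(V,E)$ carries a degree constraint $\pi(v)$ of arity $\deg_G(v)$. A \emph{general factor} is a set $F\subseteq E$ with $\deg_F(v)\in\pi(v)$ for all $v$. Deciding whether one exists is NP-complete in general~\cite{Lov72}, but Cornu\'ejols~\cite{Cor88} solved the problem in polynomial time for gaps of length at most $1$.

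We study the \emph{weighted general factor problem} (WGFP), which asks for a general factor of optimal weight with respect to $\omega\colon E\to\RR$. Since weights may have either sign, we always minimize. Throughout, $n=|V|$ and $m=|E|$.

\smallskip\noindent\textbf{Previous results beyond intervals and parity intervals}\quad
Szab\'o~\cite{Sza09} conjectured that the WGFP is tractable for gaps of length at most $1$, and proved this when the integers skipped by each constraint all have the same parity. Dudycz and Paluch~\cite{DP} proved the conjecture with a local search algorithm. It takes time $O(mn^6\log W)$ for integer weights bounded by $W$. Kobayashi~\cite{Kob23} simplified their analysis, extended it to jump systems with a strong base orderability (SBO) property, and asked for a strongly polynomial algorithm. Shao and \v{Z}ivn\'y~\cite{SZ23} gave one, with running time $O(n^6)$, for intervals, parity intervals, and the constraints $\{p,p+1,p+3\}$ and $\{p,p+2,p+3\}$. They also showed that matching gadgets realize only intervals and parity intervals. Recently, Seb\H{o}~\cite{Seb26} presented a reduction of the unweighted problem to $(2n+1)n$ parity factor problems, together with an extension to jump systems. He asked whether the weighted results can likewise be proved by a reduction to weighted classical factors.

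\smallskip\noindent\textbf{Our main contribution}\quad
We remove the restriction on the constraints from the theorem of Shao and \v{Z}ivn\'y and lower the running time. This answers the questions of Kobayashi and Seb\H{o}.

\begin{theorem}\label{thm:main}
The WGFP with real weights and gaps of length at most $1$ can be solved in time $O(nm^2\log m)$. Moreover, it reduces to at most $n(2n+1)+1$ instances on the same weighted graph in which every constraint is an interval or a parity interval.
\end{theorem}

The bound is $O(n^5\log n)$ for simple graphs and $O(n^3\log n)$ for graphs of bounded degree. No initial factor is needed. For rational weights, strong polynomiality alone could also be obtained by running the algorithm of~\cite{DP} after the preprocessing of Frank and Tardos~\cite{FT87}. That route replaces $\log W$ by $O(m^3)$ and gives the bound $O(m^4n^6)$.

Our algorithm solves a more general problem. A \emph{degree cost} of arity $k$ is a function $\ph\colon[k]\to\RR\cup\{\infty\}$ that is finite somewhere. Given a degree cost $\ph_v$ at each vertex, we minimize
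\begin{equation}\label{eq:objective}
\omega(F)+\sum_{v\in V}\ph_v(\deg_F(v))\qquad\text{over all }F\subseteq E.
\end{equation}
A \emph{hole} of $\ph$ is an integer at which $\ph$ exceeds its convex envelope. We call $\ph$ \emph{nearly convex} if no two of its holes are consecutive. We identify a degree constraint $D$ with its \emph{indicator}, which is $0$ on $D$ and $\infty$ elsewhere. The indicator is nearly convex exactly when $D$ has gaps of length at most $1$.

\begin{theorem}\label{thm:costs}
If every $\ph_v$ is nearly convex, then \eqref{eq:objective} can be minimized in time $O(nm^2\log m)$.
\end{theorem}

Convex degree costs were known to be tractable~\cite{AS09,DO21}. Theorem~\ref{thm:costs} allows a convex cost to be combined with any constraint having gaps of length at most $1$. It also covers, for example, costs that vanish on even degrees and take arbitrary nonnegative values on odd degrees.

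The reduction uses only one property of graphs, which we call \emph{jump-convexity} (Definition~\ref{def:tight}). Linear functions on arbitrary finite jump systems have this property too.

\begin{theorem}\label{thm:jump}
Let $f\colon\ZZ^V\to\RR\cup\{\infty\}$ be jump-convex, let $n=|V|$, and let $\ph_v$ $(v\in V)$ be nearly convex functions of arities $k_v$. Minimizing $f(x)+\sum_v\ph_v(x_v)$ reduces to at most $n\sum_v(k_v+1)+1$ problems of the same form, with the same $f$, in which every univariate term is a convex function on an interval or on a parity interval. If all $\ph_v$ are indicators, then so are these terms, and $n(2n+1)+1$ problems suffice.
\end{theorem}

In particular, the SBO assumption can be dropped from Kobayashi's theorem on jump system intersection (Remark~\ref{rem:sbo}). Another consequence is a weighted counterpart of Szab\'o's solution of a conjecture of Recski~\cite{Sza08}.

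\begin{corollary}\label{cor:matroid}
Let $M$ be a matroid represented over $\mathbb{Q}$ or over a fixed finite field, with weighted elements and a partition $S_1,\ldots,S_n$ of its ground set. Let $D_i\subseteq[|S_i|]$ have gaps of length at most $1$. A minimum-weight base $B$ with $|B\cap S_i|\in D_i$ for all $i$, if one exists, can be found in polynomial time.
\end{corollary}

As in~\cite{SZ23}, our algorithm recurses on the number of difficult vertices and performs one local search per level. The neighborhoods that it searches are modeled on those of~\cite{DP}. The difference is that~\cite{SZ23} restricts the constraint at a vertex, whereas we relax it to its convex envelope. Correctness follows from an inequality (Theorem~\ref{thm:length}) that we prove by filling holes one at a time. This short induction takes the place of the case analyses in~\cite{DP,Kob23,SZ23}, and we use no result of those papers.

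\smallskip\noindent\textbf{Relation with edge constraint satisfaction problems}\quad
Problem~\eqref{eq:objective} is the Boolean valued edge-CSP with symmetric cost functions and arbitrary weights on the variables. For a set $\Gamma$ of degree costs with values in $\mathbb{Q}\cup\{\infty\}$, let $\wgfp(\Gamma)$ be problem~\eqref{eq:objective} with rational edge weights and with all $\ph_v\in\Gamma$ given by their tables. Call a degree cost of arity $k$ \emph{rigid} if it is infinite outside $\{0,k\}$. Call it a \emph{disequality} if $k=2$ and it is finite only at $1$. Apart from two simple families, Theorem~\ref{thm:costs} covers every tractable case.

\begin{theorem}\label{thm:dich}
The problem $\wgfp(\Gamma)$ is solvable in strongly polynomial time if
\begin{enumerate}
\item every member of $\Gamma$ is nearly convex; or
\item every member of $\Gamma$ is rigid, or finite and concave; or
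\item every member of $\Gamma$ is rigid, or finite and affine, or a disequality.
\end{enumerate}
In all other cases it is NP-hard, even on simple graphs.
\end{theorem}

This extends the dichotomy of~\cite{SZ23} for subcubic graphs to all arities and to finite costs. It also makes a small correction to that dichotomy: by the third case, the vacuous constraints $[k]$ and the binary constraint $\{1\}$ may accompany $\{0,3\}$ without causing hardness.

We leave two questions open. Our time bound exceeds Gabow's bound $O(m(m+n\log n))$ for weighted $f$-factors~\cite{Gab18} by a factor of about $n$, and we do not know whether this factor can be removed. We also do not settle edge-CSPs with non-symmetric $\Delta$-matroid constraints; see~\cite{KKR19}.

\smallskip\noindent\textbf{Organization}\quad
Section~\ref{sec:pre} collects definitions and elementary facts. Section~\ref{sec:alg} gives the algorithm and states the structural theorem behind it. Section~\ref{sec:structure} derives that theorem from the inequality mentioned above, which is proved in Section~\ref{sec:length}. Appendix~\ref{app:gadgets} contains the implementation and the proof of Corollary~\ref{cor:matroid}. Appendix~\ref{app:dich} proves Theorem~\ref{thm:dich}.

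\section{Preliminaries}\label{sec:pre}

Graphs may have parallel edges, but no loops or isolated vertices. Running times count additions, subtractions, halvings and comparisons of real numbers as single steps. A \emph{cost function} is a map $g\colon\ZZ^V\to\RR\cup\{\infty\}$ whose domain $\dom g=\{x\mid g(x)<\infty\}$ is a finite set. The unit vector of $v\in V$ is $\chi_v$. The \emph{box} $[x,y]$ consists of the integer points $w$ such that $w_v$ lies weakly between $x_v$ and $y_v$ for every $v$.

Let $\ph$ be a univariate cost function with nonempty domain, such as a degree cost extended by $\infty$. Its \emph{convex envelope} $\hat\ph$ is the largest convex function on $\ZZ$ with $\hat\ph\le\ph$. It is finite exactly between $\min\dom\ph$ and $\max\dom\ph$, and it agrees with $\ph$ at these two points. A \emph{hole} is an integer $c$ with $\ph(c)>\hat\ph(c)$. Every hole satisfies
\begin{equation}\label{eq:flat}
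2\hat\ph(c)=\hat\ph(c-1)+\hat\ph(c+1),
\end{equation}
because otherwise $\hat\ph(c)$ could be increased. To \emph{fill} the hole $c$ is to replace $\ph(c)$ by $\hat\ph(c)$. The resulting function lies between $\hat\ph$ and $\ph$. Hence it has the same envelope, and its holes are the remaining holes of $\ph$.

Now let $\ph$ be nearly convex. If $c$ is a hole, then $c-1$ and $c+1$ are non-holes in $\dom\ph$. By~\eqref{eq:flat}, the holes are therefore exactly the integers $c$ with $c\pm1\in\dom\ph$ and $2\ph(c)>\ph(c-1)+\ph(c+1)$. In particular, the holes and $\hat\ph$ can be computed in linear time.

\begin{definition}[Blocks]
Let $\ph$ be nearly convex. Link $c-1$ with $c+1$ for every hole $c$. The resulting connected components of $\dom\ph$ are the \emph{blocks} of $\ph$. Two blocks are \emph{adjacent} if an element of one and an element of the other differ by $1$.
\end{definition}

Every block is a parity interval. A block with at least two elements contains no hole, so $\ph$ is convex along every block. If $\ph$ is an indicator, then a block $\{l,l+2,\ldots,r\}$ is adjacent only to the blocks of $l-1$ and $r+1$, when these exist. For example, the blocks of $\{0,1,3,5,6\}$ are $\{0\}$, $\{1,3,5\}$ and $\{6\}$.

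For any univariate $\ph$, let $\eta_\ph(a,b)$ be the number of holes strictly between $a$ and $b$, and put
\[
\rho_\ph(a,b)=|a-b|-2\eta_\ph(a,b).
\]

\begin{lemma}\label{lem:walk}
Let $\ph$ be nearly convex and let $a,b\in\dom\ph$. Then $\rho_\ph(a,b)\ge0$. If $\rho_\ph(a,b)=0$, then $a$ and $b$ lie in the same block. If $\rho_\ph(a,b)=1$, then they lie in adjacent blocks.
\end{lemma}

\begin{proof}
Walk from $a$ to $b$, skipping exactly the holes strictly between them. Every visited integer lies in $\dom\ph$. Each skipped hole accounts for one step of length $2$, which stays in a block. The remaining $\rho_\ph(a,b)$ steps have length $1$, and each enters an adjacent block.
\end{proof}

\begin{definition}[Tight pairs and jump-convexity]\label{def:tight}
Two distinct points $x,y\in\dom g$ form a \emph{tight pair} of a cost function $g$ if there is an affine function $\ell$ such that $g-\ell$ is zero at $x$ and $y$ and positive on the rest of $[x,y]$. We call $\ell$ a \emph{witness}. A cost function is \emph{jump-convex} if all its tight pairs satisfy $\|x-y\|_1\le2$.
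\end{definition}

On $\{0,1\}^V$, this is the notion of valuated $\Delta$-matroid of Cheung, Chin, Liu and Vinzant~\cite{CCLV25}. Recall that a nonempty set $J\subseteq\ZZ^V$ is a \emph{jump system}~\cite{BC95} if, for all $x,y\in J$, every unit step from $x$ towards $y$ either lands in $J$ or can be followed by a second unit step towards $y$ that does. For a weighted graph $G$, define
\[
f_G(x)=\min\{\omega(F)\mid F\subseteq E,\ \deg_F(v)=x_v\text{ for all }v\in V\},
\]
where $\min\emptyset=\infty$. The exchange property of $f_G$ used below is well known; see~\cite{Mur06}.

\begin{lemma}\label{lem:examples}
The following cost functions are jump-convex.
\begin{enumerate}
\item Any $f$ such that, for all $x,y\in\dom f$ with $\|x-y\|_1\ge3$, some $z\in[x,y]\setminus\{x,y\}$ satisfies $f(z)+f(x+y-z)\le f(x)+f(y)$.
\item The function $f_G$.
\item Any function that is linear on a finite jump system $J$ and infinite outside $J$.
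\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $z$ and $x+y-z$ lie in $[x,y]\setminus\{x,y\}$, and the inequality is unchanged when an affine function is subtracted from $f$. So $\{x,y\}$ has no witness.

(2) Let $F$ and $F'$ attain $f_G(x)$ and $f_G(y)$, where $\|x-y\|_1\ge3$. At each vertex $v$, pair as many edges of $F\setminus F'$ as possible with edges of $F'\setminus F$. This leaves $|x_v-y_v|$ unpaired edge ends at $v$. They all belong to $F'$ if $y_v>x_v$, and to $F$ otherwise. Start at an unpaired end and follow the pairings until another unpaired end is reached. Let $P$ be the resulting trail. The degree vector $z$ of $F\Delta P$ lies in $[x,y]$, and $\|z-x\|_1=2$. The degree vector of $F'\Delta P$ is $x+y-z$. Since $\omega(F\Delta P)+\omega(F'\Delta P)=\omega(F)+\omega(F')$, part (1) applies.

(3) Suppose that $\{x,y\}$ is a tight pair of such a function $f$, with witness $\ell$ and $\|x-y\|_1\ge3$. After reflecting coordinates and ignoring those in which $x$ and $y$ agree, we have $x_v<y_v$ for all $v$. On $J\cap[x,y]$ we can write $(f-\ell)(w)=q\cdot(w-x)=q\cdot(w-y)$. Let $q_u$ be a smallest and $q_{u'}$ a largest entry of $q$. The set $J\cap[x,y]$ contains $x+\chi_u$ or some $x+\chi_u+\chi_v$, and this point is neither $x$ nor $y$. Hence $q_u>0$ or $q_u+q_v>0$, and in both cases $q_u+q_{u'}>0$. The same argument for the step $-\chi_{u'}$ from $y$ gives $q_u+q_{u'}<0$, a contradiction.
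\end{proof}

\section{Algorithm}\label{sec:alg}

An \emph{instance} $\Omega$ consists of a jump-convex function $f$ on $\ZZ^V$ and nearly convex functions $\ph_v$ $(v\in V)$. Its objective is
\[
g_\Omega(x)=f(x)+\sum_{v\in V}\ph_v(x_v).
\]
The instance is \emph{feasible} if $\dom g_\Omega\ne\emptyset$, and then the minimizers of $g_\Omega$ are called \emph{optimal}. Problem~\eqref{eq:objective} is the case $f=f_G$. In that case, we store with each point $x$ an edge set attaining $f_G(x)$.

An instance is \emph{classical} if the domain of each $\ph_v$ is an interval or a parity interval along which $\ph_v$ is convex. We use an oracle \texttt{Optimization} that solves a classical instance, or returns ``No'' if it is infeasible. For $f=f_G$, this is one weighted matching computation (Appendix~\ref{app:gadgets}).

Let $T_\Omega$ be the set of all $v$ such that $\ph_v$ has a hole. If $T_\Omega=\emptyset$, then $\Omega$ is classical. For $v\in T_\Omega$, let $\Omega^v$ be the instance obtained by replacing $\ph_v$ with $\hat\ph_v$. Then $g_{\Omega^v}\le g_\Omega$ and $T_{\Omega^v}=T_\Omega\setminus\{v\}$.

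A \emph{cell} of $\Omega$ is a product $Q=\prod_{u\in V}Q_u$, where each $Q_u$ is a block of $\ph_u$. A \emph{neighbor} of $Q$ is a cell obtained by replacing exactly one $Q_u$ with an adjacent block. Restricting each $\ph_u$ to $Q_u$ gives a classical instance $\Omega[Q]$. If $x\in\dom g_{\Omega^v}$ and $x_v$ is a hole of $\ph_v$, then $x-\chi_v$ and $x+\chi_v$ lie in a common cell of $\Omega$. We denote this cell by $Q(x,v)$.

\begin{algorithm}[ht]
\caption{\texttt{Main}$(\Omega)$}\label{alg:main}
\KwIn{An instance $\Omega$.}
\KwOut{An optimal point of $\Omega$, or ``No'' if $\Omega$ is infeasible.}
\lIf{$T_\Omega=\emptyset$}{\KwRet \texttt{Optimization}$(\Omega)$}
Choose any $v\in T_\Omega$ and let $x\leftarrow$ \texttt{Main}$(\Omega^v)$\;
\lIf{$x$ is ``No'', or $x_v$ is not a hole of $\ph_v$}{\KwRet $x$}
Run \texttt{Optimization}$(\Omega[Q])$ for $Q=Q(x,v)$ and for every neighbor $Q$ of $Q(x,v)$\;
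\KwRet the cheapest point found in the previous line, or ``No'' if there is none\;
\end{algorithm}

Algorithm~\ref{alg:main} relies on the following structural result.

\begin{theorem}\label{thm:structure}
Let $\Omega$ be a feasible instance and let $v\in T_\Omega$. Suppose that $x$ is optimal in $\Omega^v$ and that $x_v$ is a hole of $\ph_v$. Then $\Omega$ has an optimal point in $Q(x,v)$ or in a neighbor of $Q(x,v)$.
\end{theorem}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} is correct.
\end{lemma}

\begin{proof}
We use induction on $|T_\Omega|$. The case $T_\Omega=\emptyset$ is clear. Since $g_{\Omega^v}\le g_\Omega$, if $\Omega^v$ is infeasible then so is $\Omega$. Otherwise $x$ is optimal in $\Omega^v$. If $x_v$ is not a hole, then $g_\Omega(x)=g_{\Omega^v}(x)$, so $x$ is optimal in $\Omega$. If $x_v$ is a hole, then every point found in line 4 lies in $\dom g_\Omega$. By Theorem~\ref{thm:structure}, one of these points is optimal unless $\Omega$ is infeasible.
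\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
There is one oracle call at the bottom of the recursion, and there are at most $n$ levels above it. A function of arity $k_u$ has at most $k_u+1$ blocks, so each level makes at most $1+\sum_uk_u$ calls. Envelopes and restrictions of indicators are indicators, and a block of an indicator has at most two adjacent blocks. In that case each level makes at most $2n+1$ calls.
\end{proof}

For graphs, each call is a matching problem whose weights are differences of input numbers or of their averages. Any strongly polynomial matching algorithm therefore makes Algorithm~\ref{alg:main} strongly polynomial. The calls within a level differ only locally, and Appendix~\ref{app:gadgets} uses this to prove the following bound.

\begin{lemma}\label{lem:time}
For $f=f_G$, Algorithm~\ref{alg:main} can be implemented in time $O((|T_\Omega|+1)\,m^2\log m)$.
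\end{lemma}

Lemmas~\ref{lem:examples}, \ref{lem:correct} and~\ref{lem:time} give Theorem~\ref{thm:costs}. Together with Theorem~\ref{thm:jump}, they give Theorem~\ref{thm:main}.

\begin{remark}\label{rem:sbo}
Kobayashi~\cite{Kob23} optimizes a linear function over the intersection of a jump system $J$ with a product of finite sets having gaps of length at most $1$. He assumes that a feasible point is given, that $J$ has the SBO property, and that an oracle solves the problem for products of parity intervals. All our calls but the first are calls to this oracle. The first optimizes a linear function over the intersection of $J$ with a box, which is again a jump system. Given a feasible point, this takes polynomially many membership queries~\cite{ST07}, and the oracle answers such queries. Thus the SBO property is not needed.
\end{remark}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

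The plan is to find an optimal point that forms a tight pair with $x$ after one hole is filled, and then to bound the length of tight pairs. We begin with a criterion for tightness.

\begin{lemma}\label{lem:tilt}
Let $h$ be a cost function, and let $x,y\in\dom h$ satisfy $x_v\ne y_v$ and $h(x)\le h(y)$. Suppose that every $w\in[x,y]\setminus\{x,y\}$ satisfies
\[
h(w)>h(x)\ \text{ if }w_v=x_v,\qquad\text{and}\qquad h(w)>h(y)\ \text{ if }w_v\ne x_v.
\]
Then $\{x,y\}$ is a tight pair of $h$.
\end{lemma}

\begin{proof}
Put
\[
\ell(w)=h(x)+\frac{w_v-x_v}{y_v-x_v}\,\bigl(h(y)-h(x)\bigr).
\]
This affine function agrees with $h$ at $x$ and $y$. It equals $h(x)$ when $w_v=x_v$, and it is at most $h(y)$ on $[x,y]$. Hence it is a witness.
\end{proof}

The next theorem says that each hole between the two points allows a tight pair to be longer by at most $2$. It does not require near convexity.

\begin{theorem}\label{thm:length}
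Let $f$ be jump-convex, let $\ph_u$ $(u\in V)$ be univariate cost functions, and let $g(w)=f(w)+\sum_u\ph_u(w_u)$. Every tight pair $\{x,y\}$ of $g$ satisfies
\[
\|x-y\|_1\le2+2\sum_{u\in V}\eta_{\ph_u}(x_u,y_u),\qquad\text{that is,}\qquad\sum_{u\in V}\rho_{\ph_u}(x_u,y_u)\le2.
\]
\end{theorem}

\begin{remark}
For constraints with gaps of length at most $1$, the last sum is the distance used in~\cite{Kob23}. If moreover $f=f_G$, then Theorem~\ref{thm:length} is a polyhedral form of the local optimality criterion of Dudycz and Paluch~\cite{DP}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Write $a=x_v$, $Q=Q(x,v)$ and $g=g_\Omega$. Let $g'$ be obtained from $g$ by filling the hole $a$ of $\ph_v$. We have $g_{\Omega^v}\le g'$, with equality at $x$. So $x$ minimizes $g'$.

Suppose first that $\Omega$ has an optimal point $w$ with $w_v=a$. Then $\ph_v(a)$ is finite and $g(w)-g(x)=g'(w)-g'(x)\ge0$, so $x$ is optimal in $\Omega$. The block of $a$ is adjacent to the block $Q_v$ of $a+1$. Hence $x$ lies in a neighbor of $Q$, and we are done.

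Otherwise, choose an optimal point $y$ of $\Omega$ that minimizes $\|y-x\|_1$. Then $y_v\ne a$. Every other point of $[x,y]$ is closer to $x$, and so is not optimal. Since $g$ and $g'$ agree at points $w$ with $w_v\neq a$, we get
\begin{equation}\label{eq:strict}
g'(w)>g'(y)\qquad\text{for all }w\in[x,y]\setminus\{y\}\text{ with }w_v\ne a.
\end{equation}
Let $h(w)=g'(w)+\varepsilon\|w-x\|_1$, where $\varepsilon>0$ is so small that~\eqref{eq:strict} also holds for $h$. The point $x$ is the unique minimizer of $h$. By Lemma~\ref{lem:tilt}, $\{x,y\}$ is a tight pair of $h$. It is also a tight pair of $g'$, because $\|w-x\|_1$ is affine on $[x,y]$.

Filling $a$ does not change the holes strictly between $a$ and $y_v$. Thus Theorem~\ref{thm:length}, applied to $g'$, gives $\sum_u\rho_{\ph_u}(x_u,y_u)\le2$. Let $x'$ be the one of $x\pm\chi_v$ that lies in $[x,y]$. Then $x'\in Q$. Since $\ph_v$ is nearly convex, $x'_v$ is not a hole, and so $\rho_{\ph_v}(x'_v,y_v)=\rho_{\ph_v}(x_v,y_v)-1$. Therefore
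\[
\sum_{u\in V}\rho_{\ph_u}(x'_u,y_u)\le1.
\]
We have $x'_u,y_u\in\dom\ph_u$ for all $u$. By Lemma~\ref{lem:walk}, the point $y$ lies in $Q$ or in a neighbor of $Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:length}}\label{sec:length}

We show that when a hole is filled, a tight pair either stays tight or splits into two tight pairs. A related splitting of a long edge into two shorter ones, for subdivisions of the cube, appears in~\cite{CCLV25}.

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Fix $f$. We use induction on $\eta=\sum_u\eta_{\ph_u}(x_u,y_u)$, over all choices of the functions $\ph_u$ and of the tight pair $\{x,y\}$.

Suppose that $\eta=0$. Let $\ell_u$ be an affine function that agrees with $\ph_u$ at $x_u$ and $y_u$. Then $\hat\ph_u\le\ell_u$ at these points, and by convexity also between them. There is no hole strictly between them, so $\ph_u\le\ell_u$ between $x_u$ and $y_u$. Hence $f(w)+\sum_u\ell_u(w_u)\ge g(w)$ on $[x,y]$, with equality at $x$ and $y$. It follows that $\{x,y\}$ is a tight pair of $f$, and so $\|x-y\|_1\le2$.

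Now suppose that $\eta\ge1$. Choose $v\in V$ and a hole $c$ of $\ph_v$ strictly between $x_v$ and $y_v$. Let $g'$ be obtained from $g$ by filling this hole. Within $[x,y]$, the functions $g$ and $g'$ differ only on
\[
Z=\{w\in[x,y]\cap\dom g'\mid w_v=c\}.
\]

We first choose a witness $\ell$ for the tight pair $\{x,y\}$ of $g$ such that $g'-\ell$ takes distinct values on $Z$. To see that this is possible, note that a witness remains a witness when we add $q\cdot(w-x)$ to it, for any sufficiently small vector $q$ orthogonal to $y-x$. For distinct $z,z'\in Z$, the vector $z-z'$ has $v$-coordinate zero, so it is not a multiple of $y-x$. Hence the vectors $q$ that produce a tie between $z$ and $z'$ form a proper affine subspace of $(y-x)^\perp$. Finitely many such subspaces can be avoided.

Put $h=g'-\ell$. Then $h(x)=h(y)=0$, and $h$ is positive on $[x,y]\setminus(Z\cup\{x,y\})$. There are two cases.
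\begin{itemize}
\item \emph{The function $h$ is positive on $Z$.} This includes the case $Z=\emptyset$. Then $\{x,y\}$ is a tight pair of $g'$, and only $\eta-1$ holes remain between $x$ and $y$. By induction, $\|x-y\|_1\le2+2(\eta-1)$.

\item \emph{The unique minimizer $z$ of $h$ on $Z$ has $h(z)\le0$.} We apply Lemma~\ref{lem:tilt} to $z$ and $x$, in this order. We have $z_v\neq x_v$ and $h(z)\le h(x)$. Let $w\in[z,x]\setminus\{z,x\}$. If $w_v=c$, then $h(w)>h(z)$ by the choice of $z$. If $w_v\ne c$, then $w\notin Z$. Also $w\ne y$, because $y_v$ does not lie between $x_v$ and $c$. So $h(w)>0=h(x)$. Thus $\{z,x\}$ is a tight pair of $h$, and hence of $g'$. By symmetry, so is $\{z,y\}$.

Let $\eta_1$ and $\eta_2$ be the numbers of holes counted for these two pairs after $c$ is filled. Since $z\in[x,y]$, they count disjoint subsets of the holes counted by $\eta$, and neither counts the filled hole. So $\eta_1+\eta_2\le\eta-1$. By induction,
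\[
\|x-y\|_1=\|x-z\|_1+\|z-y\|_1\le(2+2\eta_1)+(2+2\eta_2)\le2+2\eta.\qedhere
\]
\end{itemize}
\end{proof}

\appendix

\section{Matching Gadgets and the Running Time}\label{app:gadgets}

A \emph{matching instance} is an edge-weighted graph whose vertices are marked as required or optional. A matching is \emph{valid} if it covers all required vertices. We need a sparse version of Tutte's gadget and a way to update an optimal valid matching. Both come from standard tools.

\begin{lemma}\label{lem:core}
For every $d\ge1$, one can build in time $O(d)$ a graph $C_d$ with $O(d)$ vertices and edges, containing $d$ \emph{ports} and $d$ \emph{slots}, with the following property. For a set $A$ of ports and a set $B$ of slots, the graph $C_d-A-B$ has a perfect matching if and only if $|A|=|B|$.
\end{lemma}

\begin{proof}
A superconcentrator is a digraph with $d$ inputs and $d$ outputs in which, for every $k$, any $k$ inputs can be joined to any $k$ outputs by $k$ vertex-disjoint paths. Gabber and Galil~\cite{GG81} give an explicit construction with $O(d)$ nodes and arcs. Replace each node $a$ by an edge $a^-a^+$, and each arc $(a,b)$ by an edge $a^+b^-$. The ports are the vertices $a^-$ of the inputs, and the slots are the vertices $b^+$ of the outputs.

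This graph is bipartite with sides of equal size, and ports and slots lie on opposite sides. So $|A|=|B|$ is necessary. If $|A|=|B|$, take disjoint paths between the corresponding inputs and outputs. The edges of their arcs, together with the edges $a^-a^+$ of all nodes outside the paths, form a perfect matching of $C_d-A-B$.
\end{proof}

Let $\Omega$ be a classical instance with $f=f_G$. We build a matching instance $H(\Omega)$ of size $O(m)$. Take a copy of $C_{\deg_G(u)}$ for each $u\in V$, with all vertices required and all weights zero. For each edge $e=uv$ of $G$, join a port of $u$ to a port of $v$ by an edge of weight $\omega(e)$, using each port once. Let $s_1,s_2,\ldots$ be the slots of $u$, and let $l$ and $r$ be the least and greatest elements of $\dom\ph_u$. Delete $s_1,\ldots,s_l$, and add the following \emph{cost edges}.
\begin{itemize}
\item If $\dom\ph_u$ is an interval, then for $j=l+1,\ldots,r$ join $s_j$ to a new optional vertex by an edge of weight $\ph_u(j)-\ph_u(j-1)$.
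\item If $\dom\ph_u$ is a parity interval, then for $j=l+2,l+4,\ldots,r$ join $s_{j-1}$ to $s_j$ by an edge of weight $\ph_u(j)-\ph_u(j-2)$.
\end{itemize}
By Lemma~\ref{lem:core}, a set $F\subseteq E$ and a set of cost edges can be completed to a valid matching by edges inside the copies exactly when, at each $u$, the chosen cost edges cover $\deg_F(u)-l$ slots. Such a choice exists at $u$ if and only if $\deg_F(u)\in\dom\ph_u$. By convexity, the cheapest choice has weight $\ph_u(\deg_F(u))-\ph_u(l)$. Hence a minimum-weight valid matching of $H(\Omega)$ solves $\Omega$.

\begin{lemma}\label{lem:dynamic}
Suppose that a matching instance is built from the empty graph by inserting and deleting vertices, together with their incident edges. Suppose that at most $N$ vertices and edges are inserted in total, and that a bound on the total absolute weight is known. Then a minimum-weight valid matching, or the fact that none exists, can be maintained in time $O(N\log N)$ per operation and space $O(N)$.
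\end{lemma}

\begin{proof}
Take two copies of the current graph and join each vertex to its twin. The joining edge has weight $0$ for an optional vertex and weight $L$ for a required one, where $L$ exceeds twice the total absolute weight. The doubled graph always has a perfect matching. An optimal one avoids the joining edges of required vertices if and only if a valid matching exists. In that case it restricts to an optimal valid matching in each copy.

We maintain an optimal perfect matching of the doubled graph by resuming Edmonds' primal-dual algorithm, as in~\cite{BD83}. A state of that algorithm consists of a matching, a laminar family of blossoms and a feasible dual solution. These satisfy complementary slackness, but some vertices may be uncovered. The vertex duals are unrestricted in sign. If the graph has a perfect matching and the current matching is not perfect, then one phase produces a state with one more matching edge. A phase takes time $O(N\log N)$ and space $O(N)$~\cite{GMG86,Gab18}.

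To insert a vertex, add its two copies as uncovered vertices, with dual values low enough to keep all new edges dual feasible. To delete a vertex, attach a new uncovered pendant vertex to each of its copies in the same way, by an edge of weight zero. Every perfect matching must use these pendant edges, which has the effect of deleting both copies. In either case we obtain a state with two uncovered vertices in a graph of size $O(N)$ that has a perfect matching. One phase restores optimality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
The call at the bottom of the recursion takes $O(m)$ insertions, by Lemma~\ref{lem:dynamic} with $N=O(m)$. Consider a level that reaches line 4, and let $Q=Q(x,v)$. Build $H(\Omega[Q])$ by $O(m)$ insertions and save the state. Then do the following for each $u\in V$.
\begin{enumerate}
\item Restore the saved state, in time $O(m)$.
\item Delete the gadget of $u$. Insert a fresh copy of $C_{\deg_G(u)}$, with the edges of $G$ at its ports but without cost edges.
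\item Delete the slots of this copy one at a time.
\end{enumerate}
After $k$ slots have been deleted, where $0\le k\le\deg_G(u)$, the valid matchings represent the sets $F$ with $\deg_F(u)=k$ and $\deg_F(w)\in Q_w$ for all $w\ne u$. The least value of~\eqref{eq:objective} among these sets is the optimal matching weight plus $\ph_u(k)+\sum_{w\ne u}\ph_w(\min Q_w)$. We keep the best finite value over all $u$ and $k$, together with its edge set. The sets considered include all those whose degree vector lies in $Q$ or in a neighbor of $Q$. So this procedure can replace lines 4 and 5.

The work for $u$ consists of $O(\deg_G(u))$ operations, with $N=O(m)$ throughout. A level therefore takes $O(m)$ operations, and hence time $O(m^2\log m)$. There are $|T_\Omega|$ levels above the bottom one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
Let $f(x)$ be the least weight of a base $B$ with $|B\cap S_i|=x_i$ for all $i$. This function is M-convex, being an aggregation of a weighted matroid~\cite[Chapter 6]{Mur03}. In particular, for distinct $x,y\in\dom f$ there are $i,j$ with $x_i>y_i$, $x_j<y_j$ and
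\[
f(x-\chi_i+\chi_j)+f(y+\chi_i-\chi_j)\le f(x)+f(y).
\]
So $f$ is jump-convex by Lemma~\ref{lem:examples}, and it remains to implement the oracle in Algorithm~\ref{alg:main}.

The first call imposes bounds $l_i\le|B\cap S_i|\le r_i$. The sets of size $\operatorname{rank}(M)$ that satisfy these bounds, if there are any, are the bases of a matroid. Hence this call is a weighted matroid intersection problem~\cite{Sch03}.

Every other call prescribes a parity interval for each $|B\cap S_i|$. Take the above gadget for each of these parity intervals, with ports indexed by $S_i$, and attach a half-edge $e'$ to the port of each element $e$. Split every gadget edge into two half-edges. Let $M'$ be the partition matroid on all half-edges whose bases choose one half-edge at each vertex. Pair the two halves of each gadget edge with weight zero, and pair $e$ with $e'$ with the weight of $e$. The bases of $M\oplus M'$ that are unions of pairs restrict precisely to the bases of $M$ that satisfy the parity intervals, and weights are preserved. The matroid $M'$ is representable over every field. For matroids represented over $\mathbb{Q}$ or a fixed finite field, the algorithm of Iwata and Kobayashi~\cite{IK22} finds a minimum-weight base that is a union of pairs in polynomial time.
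\end{proof}

\section{Proof of Theorem~\ref{thm:dich}}\label{app:dich}

We regard edges as Boolean variables.

\subsection{The tractable cases}

The first case is Theorem~\ref{thm:costs}.

In the second case, each rigid vertex forces its edges to be equal, and may fix their value. Merge and fix variables accordingly, and report infeasibility if a conflict arises. The objective becomes a sum of affine functions and of concave functions of nonnegative linear combinations of the remaining variables. It is therefore submodular, and can be minimized in strongly polynomial time~\cite{Sch03}.

In the third case, move the affine costs into the edge weights. The remaining vertices only force variables to be equal, different or constant. Each connected class of variables has at most two feasible assignments, and the classes can be optimized independently.

\subsection{The hard case}

Assume that none of the three cases applies. We will use only finitely many members of $\Gamma$. Let $K$ bound their arities.

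We may allow weighted \emph{dangling edges}, which have only one endpoint. To eliminate them, take $2K$ copies of the instance, indexed by $\{0,1\}\times\ZZ_K$. Join the $j$th dangling edge at a vertex in copy $(0,i)$ to the same dangling edge in copy $(1,i+j)$, and add their weights. This creates no parallel edges. Every solution of the new instance splits into $2K$ solutions of the old one, and any old solution can be used in all copies. So the optimum is multiplied by $2K$.

A \emph{gadget} is a feasible instance with some distinguished dangling edges. It \emph{defines} the relation formed by the restrictions of its optimal solutions to these edges. Consider a single vertex with cost $\ph$ of arity $k$, and let $0\le a\le b\le k$ be such that $\dom\ph$ meets $\{a,\ldots,b\}$. Large weights force $a$ of its edges to be $1$ and $k-b$ of them to be $0$. If $j$ of the other $b-a$ edges are chosen, the cost is $\ph(a+j)$ plus a constant. We call this the \emph{window} $[a,b]$ of $\ph$. By giving these $b-a$ edges equal weights, we can add any linear function of $j$.

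\begin{lemma}\label{lem:eq}
Some gadget defines $\{000,111\}$.
\end{lemma}

\begin{proof}
Some $\ph\in\Gamma$ has two consecutive holes. So there are non-holes $a,b\in\dom\ph$ with $b-a\ge3$ and only holes between them. By~\eqref{eq:flat}, $\hat\ph$ is affine between $a$ and $b$. After its linear part is subtracted, the window $[a,b]$ is minimized exactly when none or all of its edges are chosen. Distinguish three of these edges.
\end{proof}

\begin{lemma}\label{lem:nand}
Some gadget defines $\mathrm{NAND}=\{00,01,10\}$ or $\mathrm{OR}=\{01,10,11\}$.
\end{lemma}

\begin{proof}
A \emph{kink} of a degree cost $\psi$ of arity $k$ is an integer $c$ with $0<c<k$, $\psi(c)<\infty$ and $2\psi(c)<\psi(c-1)+\psi(c+1)$. If $\psi$ has no kink, then finiteness at an interior point spreads to both neighboring points. So $\psi$ is rigid, or finite and concave. Since the second case of the theorem fails, some member of $\Gamma$ has a kink.

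Suppose that some $\psi\in\Gamma$ other than a disequality has a kink $c$. If $\psi(c-1)$ is finite, add a linear function to the window $[c-1,c+1]$ so that its first two values are equal. The third value is then larger, and we obtain NAND. If $\psi(c+1)$ is finite, we obtain OR in the same way. If both are infinite, then $k\ge3$, so one of the windows $[c-1,c+2]$ and $[c-2,c+1]$ is available. It has at most two finite values, and a linear function makes $c$ its unique minimizer. The optimal solutions then choose exactly one, or exactly two, of three edges, respectively. Distinguishing two of these edges gives NAND or OR.

Otherwise, every member of $\Gamma$ with a kink is a disequality, and $\Gamma$ contains one. Since the third case of the theorem fails, some $\psi\in\Gamma$ is finite and concave but not affine. After adding a linear function, some window of $\psi$ has the values $(0,\gamma,0)$ up to a constant, where $\gamma>0$. Call its edges $z_1$ and $z_2$, and add $\gamma$ and $-\gamma$ to their respective weights. The optimal solutions are now those with $z_1\le z_2$. Join $z_2$ to a disequality whose other edge is $z_3$. The resulting gadget defines NAND on $z_1$ and $z_3$.
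\end{proof}

We reduce from the maximum independent set problem in simple graphs of maximum degree three, which is NP-hard~\cite{GJS76}. Given such a graph with $N$ vertices, replace each vertex by the gadget of Lemma~\ref{lem:eq} and each edge by the gadget of Lemma~\ref{lem:nand}. Join distinguished edges according to incidence, adding their weights, and leave unused edges dangling.

The solutions that are optimal within every gadget encode exactly the independent sets. A vertex belongs to the set if its value is $1$ in the case of NAND, and if its value is $0$ in the case of OR. These solutions all have the same cost. Every other solution costs at least $\delta$ more, where $\delta>0$ is a rational constant depending only on the two gadgets. On one distinguished edge of each vertex gadget, change the weight by $\delta/(N+1)$ so as to favor membership in the set. The total change is less than $\delta$, so the optimum of the new instance determines the size of a maximum independent set. This proves Theorem~\ref{thm:dich}.\qed

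\end{document}
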